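\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\WW}{\mathbb W}
\newcommand{\D}{\Delta}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon_\Delta}
\newcommand{\ut}{\underline t}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cc}{\mathfrak c}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}

\title{The exact error of the explicit approximation of the invariant measure for SDDEs with a nonlinear diffusion term}
\author{Claude}
\date{Autonomous unpublished manuscript}

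\begin{document}
\maketitle

\begin{abstract}
Li, Mao and Song proved that the invariant measure $\pi^\D$ of the truncated Euler--Maruyama segment process converges to the invariant measure $\pi$ of a stochastic delay differential equation (SDDE). They assumed a local Lipschitz, a Khasminskii-type and a monotonicity condition, and gave no rate. We remove the Khasminskii-type condition, prove exponential ergodicity uniformly in the step size $\D$, and determine the error. Under a moment condition on $\pi$, the Fortet--Mourier distance between $\pi$ and $\pi^\D$ is asymptotic to
\[
\frac1{2\sqrt2}\,\E\max_{0\le t\le\tau}\big|g(x(t),x(t-\tau))\big|_\op\,\sqrt{\D\log(1/\D)},
\]
where $g$ is the diffusion coefficient and $x$ the stationary solution. No law on piecewise linear paths with the same grid has a smaller constant. When the moment condition fails we find the exact order of convergence, under mild restrictions on the truncation. The coefficients need not be smooth or of polynomial growth, and the noise may be degenerate.
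\end{abstract}

\noindent\textbf{Keywords:} stochastic delay differential equations, truncated Euler--Maruyama segment process, numerical invariant measure, exact convergence rate, coupling

\section{Introduction}

A system with memory that is permanently exposed to noise does not usually come to rest. Its long-time behaviour is described instead by an invariant measure. For a stochastic delay differential equation (SDDE) this measure lives on a space of paths and is rarely explicit, so it has to be computed. To choose a step size one must know how far the computed measure is from the true one.

Bao, Shao and Yuan \cite{BSY} approximated such measures by the Euler--Maruyama (EM) method for globally Lipschitz coefficients. Li, Mao and Song \cite{LMS} allowed both coefficients to be superlinear. They introduced the explicit truncated EM segment process (TEMSP), and proved that it has a unique invariant measure, which attracts all initial laws and converges to the invariant measure found in \cite{WWM}. Neither convergence comes with a rate. Implicit methods were then treated in \cite{SWMW,WT2,LLW}.

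Rates are known under stronger hypotheses. For a globally Lipschitz diffusion coefficient, Chen, Dang, Hong and Song \cite{CDHS} obtained, for the $\theta$-EM method, mean-square order $1/2$ uniformly in time and order $1$ against smooth test functions. Wang and Tian \cite{WT1} proved time-uniform strong error bounds for a truncated method, assuming polynomial growth, high moments and a strengthened monotonicity condition. For infinite delay, Li, Song, Huang, Li and Mao \cite{LSHLM} obtained an explicit rate for the invariant measure and, for a Lipschitz diffusion coefficient, every strong order below $1/2$. We know of no matching lower bound for invariant measures of segment processes.

We study the SDDE
\begin{equation}\label{sdde}
\dd x(t)=f(x(t),x(t-\tau))\,\dd t+g(x(t),x(t-\tau))\,\dd W(t),\qquad t>0,
\end{equation}
where $\tau>0$, $f:\RR^d\times\RR^d\to\RR^d$, $g:\RR^d\times\RR^d\to\RR^{d\times m}$, and $W$ is an $m$-dimensional Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions. The segment process is $x_t(s)=x(t+s)$, $s\in[-\tau,0]$. We keep the scheme of \cite{LMS}, drop one of its three hypotheses, and find the leading term of its error. There are three obstacles.
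\begin{itemize}
\item Without a Khasminskii-type condition, $|x|^2$ is no longer a Lyapunov function. Even non-explosion needs a new argument.
\item The monotonicity condition has the factor exactly $1$ in front of its diffusion term. This leaves no room for the Young inequality that normally absorbs the local error.
\item The pathwise error of the interpolated EM method has order $\sqrt{\D\log(1/\D)}$, as is known for equations without delay \cite{MG}. But driving the equation and the scheme by the same Brownian motion loses a factor $2$ in the distance between their laws.
\end{itemize}

For the first, we compare the solution with an auxiliary solution confined to the unit ball (Lemmas \ref{exact} and \ref{scheme}). The contraction estimate used there is a reformulation of the mean-square estimate in \cite{LMS}. For the second, we add a corrector to the squared error, so that the residual involves only the exact solution (Lemma \ref{error}). For the third, we move the nodes of the numerical path near the rare steps on which the Brownian bridge is large. An inequality for closed curves (Lemma \ref{curve}) shows that this can be done cheaply enough to leave the law almost unchanged (Proposition \ref{shift}). Non-synchronous couplings were used for the continuous-time EM method in \cite{AJK}, with a different construction. Our argument draws on two familiar ideas: rare, weak signals cannot be located in Gaussian noise \cite{DJ}, and a transport distance is bounded by the integral of a velocity field \cite{BB}.

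Section 2 contains the notation and hypotheses, and Section 3 the scheme and the results. The proofs are in Section 4. Section 5 gives examples, and Section 6 concludes.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean and trace norms and $|\cdot|_\op$ for the operator norm. For a pair $X=(x,y)\in\RR^d\times\RR^d$ we put $|X|=|x|+|y|$, and for a solution we put $X(t)=(x(t),x(t-\tau))$. Let $C=C([-\tau,0];\RR^d)$ with the supremum norm $\|\cdot\|$. The solution with $x_0=\xi\in C$ is $x^\xi$, and $\mu_t^\xi$ is the law of $x_t^\xi$.

Let $\Xi$ be the set of $1$-Lipschitz functions $\Psi:C\to[-1,1]$. The Fortet--Mourier distance is
\[
d_\Xi(\mu,\mu')=\sup_{\Psi\in\Xi}\Big|\int\Psi\,\dd\mu-\int\Psi\,\dd\mu'\Big|.
\]
It is at most the $L^1$-Wasserstein distance $\WW$ for the norm $\|\cdot\|$. The laws with a finite first moment are complete under $\WW$. The letter $L$ denotes positive constants that do not depend on the step size, the time or the initial data. We use $o_\PP$ and $O_\PP$ for orders in probability as the step size tends to zero.

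The hypotheses of \cite{LMS} are as follows.

\medskip
\noindent\textbf{(H1)} The functions $f$ and $g$ are locally Lipschitz.

\smallskip
\noindent\textbf{(H2)} For some $\alpha\ge2$, $a_1\ge0$ and $a_2>a_3\ge0$, and all $x,y$,
\[
2\langle x,f(x,y)\rangle+|g(x,y)|^2\le a_1-a_2|x|^\alpha+a_3|y|^\alpha .
\]

\noindent\textbf{(H3)} There are $b_1>b_2\ge0$, $b_3>b_4\ge0$ and a continuous $V:\RR^d\times\RR^d\to[0,\infty)$ vanishing on the diagonal such that, for all $x,\bar x,y,\bar y$,
\begin{multline*}
2\langle x-\bar x,f(x,y)-f(\bar x,\bar y)\rangle+|g(x,y)-g(\bar x,\bar y)|^2\\
\le-b_1|x-\bar x|^2+b_2|y-\bar y|^2-b_3V(x,\bar x)+b_4V(y,\bar y).
\end{multline*}
\emph{We assume \textup{(H1)} and \textup{(H3)} throughout, and never use \textup{(H2)}.}

We need three martingale inequalities. The first is due to Burkholder \cite{Bu}, see also \cite{Sch}. The other two are standard \cite{RY}.

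\begin{lemma}\label{mart}
Let $\cM$ be a continuous local martingale with $\cM(0)=0$.
\begin{enumerate}
\item[(i)] For $0<p<1$, $\E(\sup\cM)^p\le L_p\,\E(\sup(-\cM))^p$.
\item[(ii)] For $y,v>0$, $\PP(\sup\cM\ge y,\ \langle\cM\rangle_\infty\le v)\le e^{-y^2/(2v)}$.
\item[(iii)] A nonnegative continuous or discrete-time supermartingale $S$ satisfies $\PP(\sup S\ge y)\le\E S(0)/y$, and hence $\E\sup\sqrt S\le2\sqrt{\E S(0)}$.
\end{enumerate}
\end{lemma}

\section{Main results}

Fix a continuous, strictly increasing and unbounded $\Phi:[1,\infty)\to(0,\infty)$ such that
\begin{equation}\label{Phi}
|f(X)-f(X')|\le\Phi(r)|X-X'|,\qquad |g(X)-g(X')|^2\le\Phi(r)|X-X'|^2
\end{equation}
whenever both components of $X$ and of $X'$ have norm at most $r$. Every function allowed in \cite{LMS} has this property. Put $\Theta(r)=r\sqrt{\Phi(r)}$, and extend $\Phi$ and $\Theta$ to $[0,1)$ by their values at $1$. For arguments of norm at most $r$, where $r\ge1$,
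\begin{equation}\label{growth}
|f|\le Lr\Phi(r),\qquad |g|\le L\Theta(r),\qquad V\le L\Theta(r)^2 .
\end{equation}
The last bound is (H3) with $y=\bar y=0$.

Let $\nu\in(0,1/3]$, $K=1\vee\Phi(1)\vee|f(0,0)|\vee|g(0,0)|^2$, $\D=\tau/N<1$ with $N$ an integer, and $t_k=k\D$. The truncation radius is $R=R_\D=\Phi^{-1}(K\D^{-\nu})\ge1$. Let $\Gamma_r$ be the projection onto the closed ball of radius $r$, which is $1$-Lipschitz. The scheme of \cite{LMS} starts from $u_k=\Gamma_R(\xi(t_k))$, $-N\le k\le0$, and continues by
\begin{equation}\label{tem}
\breve u_{k+1}=u_k+f(U_k)\D+g(U_k)\big(W(t_{k+1})-W(t_k)\big),\qquad u_{k+1}=\Gamma_R(\breve u_{k+1}),
\end{equation}
where $U_k=(u_k,u_{k-N})$. Consider the path that equals $\Gamma_R(\xi(t))$ on $[-\tau,0]$ and interpolates the $u_k$ linearly afterwards. Its segments $Y_{t_k}^{\xi,\D}$ form the TEMSP, and their laws are denoted by $\mu_{t_k}^{\xi,\D}$. Each segment is a continuous function of the previous one and of the Brownian increment, so the TEMSP is a Feller Markov chain. We call a continuous path a \emph{polygon} if it is affine between consecutive grid points.

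Fix $\hat\D\in(0,1)$ with $b_1-4K^2\hat\D^{1-2\nu}>b_2$. This is one of the two step size restrictions of \cite{LMS}. Put
\[
\ep=\sqrt{\D\log(1/\D)} .
\]

\begin{theorem}\label{T1}
Suppose that \textup{(H1)} and \textup{(H3)} hold. Then \eqref{sdde} has a unique global solution for each $\xi\in C$, and its segment process has a unique invariant measure $\pi$. For $\D\le\hat\D$ the TEMSP has a unique invariant measure $\pi^\D$. There are $L,\lambda>0$, independent of $\D$ and $\xi$, such that for $t,t_k\ge\tau$,
\begin{equation}\label{erg}
\WW(\mu_t^\xi,\pi)\le L\Theta(\|\xi\|)e^{-\lambda t/2},\qquad
\WW(\mu_{t_k}^{\xi,\D},\pi^\D)\le L\Theta(\|\xi\|)e^{-\lambda t_k/2}.
\end{equation}
Moreover, for all small $\D$,
\begin{equation}\label{univ}
\pi(\|\xi\|\ge R_\D+1)\le d_\Xi(\pi,\pi^\D)\le L\inf_{2\le\varrho\le R_\D}\Big\{\frac{\log\varrho}{\varrho^2}+\varrho\,\Phi(\varrho)\,\ep\Big\}.
\end{equation}
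In particular, $d_\Xi(\pi,\pi^\D)\to0$ as $\D\to0$.
\end{theorem}

For random initial data, \eqref{erg} gives $d_\Xi(\mu_{t_k}^{\xi,\D},\pi^\D)\le\E[2\wedge L\Theta(\|\xi\|)e^{-\lambda t_k/2}]$. This tends to zero uniformly in $\D$ and over initial data with $\E\|\xi\|$ bounded. Thus Theorem \ref{T1} contains both theorems of \cite{LMS}.

Let $x^\pi$ be the stationary solution, and define
\[
\cc=\frac1{2\sqrt2}\,\E\max_{0\le t\le\tau}|g(X^\pi(t))|_\op,\qquad
q_*=\sup\Big\{q\ge0:\int\Phi(\|\xi\|)^q\,\pi(\dd\xi)<\infty\Big\}.
\]
Both lie in $[0,\infty]$. We write $g\in L^2(\pi)$ if $\E|g(X^\pi(0))|^2<\infty$. Put $\bar\nu=\nu$ in that case, and $\bar\nu=\nu\wedge\frac14$ otherwise.

\begin{theorem}\label{T2}
Suppose that \textup{(H1)} and \textup{(H3)} hold.
\begin{enumerate}
\item[(i)] If $\mu^\D$ is any probability measure carried by the polygons of step $\D$, then
\[
\liminf_{\D\to0}d_\Xi(\pi,\mu^\D)/\ep\ge\cc .
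\]
\item[(ii)] If $\bar\nu q_*>1/2$, then $\cc<\infty$ and
\[
\lim_{\D\to0}\frac{d_\Xi(\pi,\pi^\D)}{\sqrt{\D\log(1/\D)}}=\cc .
\]
\end{enumerate}
\end{theorem}

The next theorem shows that the threshold $1/2$ cannot be lowered, and describes what happens below it. Let $\kappa_*=\sup\{\kappa\ge0:d_\Xi(\pi,\pi^\D)=O(\D^\kappa)\}$ be the order of convergence.

\begin{theorem}\label{T3}
Suppose that \textup{(H1)} and \textup{(H3)} hold. Then $\kappa_*\ge\min\{\frac12,\bar\nu q_*\}$. If $\cc>0$ and $\log\Phi(r+1)\sim\log\Phi(r)$ as $r\to\infty$, then also $\kappa_*\le\min\{\frac12,\nu q_*\}$. In that case
\[
\kappa_*=\min\{\tfrac12,\ \nu q_*\}\qquad\text{whenever }\nu\le\tfrac14\text{ or }g\in L^2(\pi).
\]
\end{theorem}

\begin{remark}\label{rem}
(a) The regularity assumption on $\Phi$ holds for $r^\beta$ and $\exp(r^\beta)$, $\beta>0$. If $\Phi$ grows polynomially and $\pi$ has all moments, then $q_*=\infty$, and Theorem \ref{T2}(ii) applies for every $\nu$.

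(b) If (H3) remains true with some factor greater than $1$ in front of its diffusion term, then $g\in L^2(\pi)$. This is shown in the proof of Theorem \ref{T1}.

(c) The case $\cc=0$ is trivial. Then $x^\xi$ is deterministic for $\pi$-almost every $\xi$, so $\pi$ is a point mass by \eqref{erg}. By invariance it sits at a constant path $x_*$, and $f(x_*,x_*)=0$, $g(x_*,x_*)=0$. Hence $\pi^\D=\pi$ once $R_\D\ge|x_*|$.
\end{remark}

\section{Proofs of theorems}

Put $b_0=2K^2\hat\D^{1-2\nu}$ and choose $\lambda\in(0,1/2]$ with
\begin{equation}\label{lam}
b_1-b_0-(b_2+b_0)e^{\lambda\tau}\ge2\lambda,\qquad b_3\ge b_4e^{\lambda\tau}.
\end{equation}
Define $Q(x,\bar x)=(b_2+b_0)|x-\bar x|^2+b_4V(x,\bar x)$ and
\[
\cU(\xi,\zeta)=|\xi(0)-\zeta(0)|^2+\int_{-\tau}^0e^{\lambda(s+\tau)}Q(\xi(s),\zeta(s))\,\dd s .
\]
We begin with the two lemmas that replace (H2).

\begin{lemma}\label{exact}
Solutions of \eqref{sdde} do not explode, and for $t\ge\tau$,
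\begin{equation}\label{contr}
\E\|x_t^\xi-x_t^\zeta\|\le Le^{-\lambda t/2}\,\cU(\xi,\zeta)^{1/2}.
\end{equation}
There is a continuous adapted process $\tilde x$ in the unit ball with $\sup_t\E\,\cU(x_t^0,\tilde x_t)<\infty$. Moreover,
\begin{equation}\label{tail}
\sup_{t\ge0}\PP(\|x_t^0\|>r)\le Lr^{-2},\qquad r>0 .
\end{equation}
\end{lemma}

\begin{proof}
For $|z|<1$ let $\chi(z)=z/(1-|z|^2)$ and $\psi(z)=-\log(1-|z|^2)$. Then $\nabla\psi=2\chi$, $|\nabla^2\psi|_\op\le2+6|\chi|^2$ and $\psi\le|\chi|^2$. Let $\tilde x$ be the maximal solution in the open unit ball of
\[
\dd\tilde x(t)=\big(f(\tilde X(t))-\kappa_0\chi(\tilde x(t))\big)\dd t+g(\tilde X(t))\,\dd W(t),\qquad\tilde x_0=0 .
\]
Since $f(\tilde X)$ and $g(\tilde X)$ are bounded, we can fix $\kappa_0$ so large that the drift of $\psi(\tilde x)$ is at most $L-|\chi(\tilde x)|^2$.

Let $x=x^\xi$. By (H3) and \eqref{lam}, the drift of $\cU=\cU(x_t,\tilde x_t)$ is at most
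\[
-\lambda\cU-\lambda|x-\tilde x|^2+2\kappa_0|x-\tilde x||\chi(\tilde x)|\le-\lambda\cU+\lambda^{-1}\kappa_0^2|\chi(\tilde x)|^2 .
\]
Hence $\mathcal S(t)=\cU(x_t,\tilde x_t)+2\lambda^{-1}\kappa_0^2\psi(\tilde x(t))$ has drift at most $L-\lambda\mathcal S(t)$. Note that $|x(t)|\le1+\sqrt{\mathcal S(t)}$. Stopping $\mathcal S$ at high levels therefore shows that $x$ does not explode and that $\tilde x$ does not reach the unit sphere.

For $\xi=0$ we also get $\sup_t\E\mathcal S(t)<\infty$. The process $\mathcal S(s)+L(t+\tau-s)$ is a nonnegative supermartingale on $[t,t+\tau]$, so Lemma \ref{mart}(iii) gives \eqref{tail}. Finally, the same computation without $\chi$ shows that $e^{\lambda t}\cU(x_t^\xi,x_t^\zeta)$ is a supermartingale. Lemma \ref{mart}(iii) then gives \eqref{contr}.
\end{proof}

For two sequences $u,u'$ put
\[
\cU_k(u,u')=|u_k-u'_k|^2+\D\sum_{i=k-N}^{k-1}e^{\lambda(t_{i+1}-t_k+\tau)}Q(u_i,u'_i).
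\]

\begin{lemma}\label{scheme}
Let $\D\le\hat\D$, and let $u^\xi$ denote the scheme started from $\xi$. For $t_k\ge\tau$,
\[
\E\|Y_{t_k}^{\xi,\D}-Y_{t_k}^{\zeta,\D}\|\le Le^{-\lambda t_k/2}\,\cU_0(u^\xi,u^\zeta)^{1/2}.
\]
There is an adapted sequence $\tilde u$ in the unit ball with $\sup_k\E\,\cU_k(u^0,\tilde u)^{1/2}\le L$.
\end{lemma}

\begin{proof}
Let $u,u'$ be adapted sequences in the ball of radius $R$, and let $\breve u_{k+1},\breve u'_{k+1}$ be their Euler steps as in \eqref{tem}. By \eqref{Phi},
\[
\D|f(U_k)-f(U'_k)|^2\le b_0\big(|u_k-u_k'|^2+|u_{k-N}-u'_{k-N}|^2\big).
\]
So (H3) bounds $\E(|\breve u_{k+1}-\breve u'_{k+1}|^2\mid\mathcal F_{t_k})$ by
\[
(1-(b_1-b_0)\D)|u_k-u'_k|^2-\D b_3V(u_k,u'_k)+\D Q(u_{k-N},u'_{k-N}).
\]
Let $\breve\cU_{k+1}$ be $\cU_{k+1}$ with its first term replaced by $|\breve u_{k+1}-\breve u'_{k+1}|^2$. Using \eqref{lam} we obtain
\begin{equation}\label{step}
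\E(\breve\cU_{k+1}\mid\mathcal F_{t_k})\le e^{-\lambda\D}\cU_k .
\end{equation}
For two solutions of the scheme, $\cU_{k+1}\le\breve\cU_{k+1}$. The first assertion now follows from Lemma \ref{mart}(iii).

Next take $u=u^0$, and let $u'=\tilde u$ be the scheme started from $0$ with $\Gamma_1$ in place of $\Gamma_R$. Put $\ell_{k+1}=(|\breve u'_{k+1}|-1)_+$. Then $|u_{k+1}-u'_{k+1}|\le|\breve u_{k+1}-\breve u'_{k+1}|+\ell_{k+1}$, and so $\cU_{k+1}^{1/2}\le\breve\cU_{k+1}^{1/2}+\ell_{k+1}$. Also
\[
2\E\ell_{k+1}\le\E|\breve u'_{k+1}|^2-\E|u'_{k+1}|^2\le\E|u'_k|^2-\E|u'_{k+1}|^2+L\D .
\]
By \eqref{step} and Jensen's inequality, $s_k=\E(\cU_k^{1/2}+\frac12|u'_k|^2)$ satisfies $s_{k+1}\le e^{-\lambda\D/2}s_k+L\D$. Since $s_0=0$, the second assertion follows.
\end{proof}

We turn to the discretization error. Write $\ut=\lfloor t/\D\rfloor\D$, $\bar t=\ut+\D$ and $w(t)=W(t)-W(\ut)$. Let $x$ be either $x^0$, extended by zero to the left, or $x^\pi$, started at time $-\tau$. In both cases $u=u^0$ is the scheme started from zero at time $0$ and driven by the same Brownian motion. Let $T\ge2\tau$ be a multiple of $\tau$, let $2\le\varrho\le R$, and put
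\[
r(t)=1\vee\max_{[t-2\tau,t]}|x|,\qquad
\sigma=T\wedge\inf\{t\ge0:r(t)>\varrho\ \text{ or }\ |w(t)|>\D^{2/5}\}.
\]
A union bound gives
\begin{equation}\label{exit}
\PP(\sigma<T)\le LT\Big(\sup_t\PP(\|x_t\|>\varrho)+\D^2\Big).
\end{equation}
The following two quantities depend only on the exact solution and $W$:
\begin{align*}
\rho(t)&=\Phi(r(t))\Big(|X(t)-X(\ut)|^2+|g(X(\ut))w(t)|^2+\D\,r(t)^2\Big),\\
\cA&=e^{-\lambda T}\Theta(r(0))^2+\int_0^\sigma e^{-\lambda(T-t)}\rho(t)\,\dd t+\D\sup_{0\le t<\sigma}e^{-\lambda(T-t)}r(t)^2 .
\end{align*}

\begin{lemma}\label{error}
Let $0<\theta<2$. For all small $\D$, uniformly in $T$ and $\varrho$,
\[
\E\Big[\max_{T-2\tau\le t_k\le T}|x(t_k)-u_k|^\theta\,\one_{\{\sigma=T\}}\Big]\le L\,\E\cA^{\theta/2}.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\Phi(R)$, so that $1\le\Lambda\le K\D^{-1/3}$. For $t\in[t_k,t_{k+1})$ let $u(t)=u_k$ and $U(t)=U_k$, and set
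\begin{gather*}
z(t)=x(t)-u(t),\qquad v(t)=f(U(t))(t-\ut)+g(U(t))w(t),\qquad D(t)=f(X(\ut))-f(U(t)),\\
\cE(t)=|z(t)-v(t)|^2-2(\bar t-t)\langle v(t),D(t)\rangle .
\end{gather*}
Then $\cE(t_k)=|z(t_k)|^2$ and $\cE(t_k-)=|x(t_k)-\breve u_k|^2$. On $(0,\sigma]$ we have $|x|\le R$, so the jumps of $\cE$ there are nonpositive. Between grid points, It\^o's formula shows that the drift of $\cE$ is
\[
2\langle z,f(X)-f(U)\rangle+|g(X)-g(U)|^2+\mathcal R,
\]
where
\[
\mathcal R=-2\langle v,f(X(t))-f(X(\ut))\rangle-2(\bar t-t)\langle f(U),D\rangle .
\]
The first two terms are exactly the left side of (H3).

Let $t<\sigma$, $r=r(t)$, $\phi=\Phi(r)\le\Lambda$ and $E=|X(\ut)-U(t)|$. Then $|D|\le\Lambda E$ and
\begin{equation}\label{E}
E^2\le4|z(t)|^2+4|z(t-\tau)|^2+L\rho .
\end{equation}
By \eqref{Phi} and \eqref{growth},
\[
|v|\le L\D\phi r+|g(X(\ut))w|+(\D\Lambda+\Lambda^{1/2}\D^{2/5})E .
\]
Hence $\phi|v|^2\le L\rho+L\D^{2/15}E^2$ and $|v|\le L(r+E)$. The latter gives $2\D|v||D|\le\D r^2+L\D^{1/3}E^2$. Therefore
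\begin{equation}\label{two}
-\D r^2-L\D^{1/3}E^2\le\cE\le2|z|^2+L\rho+L\D^{2/15}E^2 .
\end{equation}
Since $(\D\Lambda\phi r)^2\le\D\Lambda^3\cdot\D\phi r^2\le K^3\rho$, we also have
\[
|\mathcal R|\le\phi|v|^2+\rho+L\D\Lambda\phi rE+2\D\Lambda^2E^2\le L\rho+\big(b_0/8+L\D^{2/15}\big)E^2 .
\]
Combine these bounds with (H3), \eqref{lam} and \eqref{E}. For small $\D$, the drift of $\cE$ plus $\lambda\cE$ is at most
\[
Q(x(t-\tau),u(t-\tau))-e^{\lambda\tau}Q(x(t),u(t))+L\rho(t).
\]
Multiply by $e^{-\lambda(T-t)}$ and integrate. The $Q$ terms telescope, and \eqref{growth} bounds the initial terms. We get
\begin{equation}\label{gron}
e^{-\lambda(T-t)}\cE(t)\le L\cA+\cM(t),\qquad0\le t\le\sigma,
\end{equation}
where $\cM$ is a continuous local martingale, started at $0$ and stopped at $\sigma$.

Let $Z=\max_{0\le t_k\le\sigma}e^{-\lambda(T-t_k)}|z(t_k)|^2$. For $t<\sigma$ we have $e^{-\lambda(T-t)}E^2\le L(Z+\cA)$. So \eqref{gron} and the lower bound in \eqref{two} give
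\[
Z\le L\cA+\sup\cM,\qquad\sup(-\cM)\le L\cA+L\D^{1/3}Z .
\]
By Lemma \ref{mart}(i), $\E Z^{\theta/2}\le L\E\cA^{\theta/2}+L\D^{\theta/6}\E Z^{\theta/2}$. We may assume $\E\cA^{\theta/2}<\infty$. Then $\E Z^{\theta/2}<\infty$, because $Z\le4R^2+L\cA$, and the last term can be absorbed.
\end{proof}

To pass from grid points to segments, let $I=[j\tau,(j+1)\tau]$ for an integer $j$. For a progressively measurable $\RR^{d\times m}$-valued process $H$ put
\[
H^*=\sup_I|H|,\qquad\omega(H)=\sup_{t\in I}\Big|\int_{\ut}^tH\,\dd W\Big|.
\]

\begin{lemma}\label{osc}
For $0<\theta<\theta'$ and small $\D$, $\|\omega(H)\|_{L^\theta}\le L\ep\|H^*\|_{L^{\theta'}}$. If $H$ depends on $\D$ and $H^*=o_\PP(1)$, then $\omega(H)=o_\PP(\ep)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{mart}(ii) to each coordinate on each step. For $\gamma>0$, $y^2\ge8d$ and small $\D$,
\[
\PP\big(\omega(H)>y\gamma\ep,\ H^*\le\gamma\big)\le2dN\D^{y^2/(2d)}\le\D^{y^2/(4d)}.
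\]
This gives the second assertion. For the first, normalize $\|H^*\|_{L^{\theta'}}=1$ and choose $\beta\in(\theta/\theta',1)$. Taking $\gamma=s^\beta$ and $y=s^{1-\beta}$ gives $\PP(\omega(H)>s\ep)\le Ls^{-\beta\theta'}$ for $s\ge1$. Now integrate in $s$.
\end{proof}

Let $\Pi$ denote linear interpolation on the grid, and put $G(t)=g(X(t))$. Take $I=[T-\tau,T]$. Since $\D\Phi(R)\le L\sqrt\D$, on $\{\sigma=T\}$ we have
\begin{equation}\label{seg}
\|x_T-Y_T^{0,\D}\|\le\max_{t_k\in I}|x(t_k)-u_k|+2\omega(G\one_{[0,\sigma)})+L\sqrt\D\max_Ir .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $t\ge\tau$ and $s\ge0$. Use the Markov property at time $s$, and apply \eqref{contr} twice with $\tilde x_s$ as an intermediate initial value. By \eqref{growth} and Lemma \ref{exact},
\[
\WW(\mu_t^\xi,\mu_{t+s}^0)\le Le^{-\lambda t/2}\,\E\big[\cU(\xi,\tilde x_s)^{1/2}+\cU(x_s^0,\tilde x_s)^{1/2}\big]\le L\Theta(\|\xi\|)e^{-\lambda t/2}.
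\]
The laws $\mu_t^0$ have first moments by \eqref{tail}, so they converge in $\WW$ to some $\pi$. Letting $s\to\infty$ gives the first bound in \eqref{erg}. By \eqref{contr}, the map $\xi\mapsto\mu_t^\xi$ is continuous for $t\ge\tau$. Hence $\pi$ is invariant for all $t\ge\tau$, and therefore for all $t\ge0$. It is unique because $\mu_t^\xi\to\pi$ for every $\xi$. The same argument with Lemma \ref{scheme} proves the assertions about $\pi^\D$.

We note two facts for later use. First, \eqref{tail} gives
\begin{equation}\label{pitail}
\pi(\|\xi\|>r)\le Lr^{-2}.
\end{equation}
Second, suppose that (H3) holds with the factor $1+\delta$ in front of its diffusion term. Then the bound on the drift of $\mathcal S$ in Lemma \ref{exact} gains the term $-\delta|g(X)-g(\tilde X)|^2$. Hence $t^{-1}\int_0^t\E|g(X^0(s))|^2\dd s\le L$, and Fatou's lemma proves Remark \ref{rem}(b).

The measure $\pi^\D$ is carried by polygons of norm at most $R$. Testing with $1\wedge(\|\xi\|-R)_+$ gives the lower bound in \eqref{univ}.

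For the upper bound take $x=x^0$, and let $T\ge2\tau$ be the least multiple of $\tau$ with $e^{-\lambda T/2}\le\varrho^{-2}$. Then $T\le L\log\varrho$. By \eqref{tail} and \eqref{exit}, $\PP(\sigma<T)\le L(\varrho^{-2}+\D^2)\log\varrho$. It\^o's isometry and \eqref{growth} give $\E[\rho(t)\one_{\{t<\sigma\}}]\le L\D\varrho^2\Phi(\varrho)^2$, so
\[
\E\cA\le L\varrho^{-4}+L\D\varrho^2\Phi(\varrho)^2 .
\]
By \eqref{seg} and Lemmas \ref{error} and \ref{osc} with $\theta=1$,
\[
d_\Xi(\mu_T^0,\mu_T^{0,\D})\le L\big(\varrho^{-2}\log\varrho+\varrho\Phi(\varrho)\ep\big).
\]
Together with \eqref{erg}, this proves \eqref{univ}.
\end{proof}

From now on $x=x^\pi$ and $\varrho=R$, and $T$ is the least multiple of $\tau$ with $e^{-\lambda T}\le\D$. By \eqref{erg},
\begin{equation}\label{burn}
d_\Xi(\mu_T^{0,\D},\pi^\D)\le L\sqrt\D .
\end{equation}

\begin{proposition}\label{rate}
If $0<\theta\le1$ and $\theta<2\bar\nu q_*$, then $\E\,\Theta(r(0))^\theta<\infty$ and, for small $\D$,
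\[
\E\Big(1\wedge\max_{T-2\tau\le t_k\le T}|x(t_k)-u_k|\Big)^\theta\le L\D^{\theta/2},\qquad
\E\big(1\wedge\|x_T-Y_T^{0,\D}\|\big)^\theta\le L\ep^\theta .
\]
If $\bar\nu q_*>1/2$, the same holds for some $\theta>1$.
\end{proposition}

\begin{proof}
Let $\iota=1$ if $g\in L^2(\pi)$ and $\iota=2$ otherwise, so that $2\iota\bar\nu\le1$. Choose $q<q_*$ with $\theta<2\bar\nu q$. Then $\iota/q<1/\theta$, and so
\begin{equation}\label{adm}
\theta<2\nu q,\qquad\iota/q+1<2/\theta .
\end{equation}
If \eqref{adm} holds for $\theta=1$, it holds for some $\theta>1$. It therefore suffices to argue from \eqref{adm}, which forces $\theta<2$.

Let $I_j=[j\tau,(j+1)\tau]$ and $r_j=\max_{I_j}r$. The $r_j$ are identically distributed, and $\Phi(r_j)\in L^q$. By \eqref{pitail}, $r_j\in L^p$ for all $p<2$. H\"older's inequality gives
\begin{equation}\label{Th}
\Theta(r_j)^2\in L^s\qquad\text{whenever }1/s>1/q+1 .
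\end{equation}
In particular $\Theta(r_j)\in L^{\theta'}$ for some $\theta'>\theta$. By \eqref{exit} and Markov's inequality,
\[
\PP(\sigma<T)\le LT(\D^{\nu q}+\D^2)\le L\D^{\theta/2}.
\]

Define $s$ by $1/s=2/\theta-1/q$, so that $s<1$. Let $H(t)$ be $G(t)$ or $G(\ut)$. Then $\int_{I_j}|H|^2\dd t$ is bounded in $L^s$, uniformly in $j\ge-1$ and $\D$. This follows from stationarity if $\iota=1$, and from \eqref{adm} and \eqref{Th} if $\iota=2$.

Put $h(t)=\int_{\ut}^tH\,\dd W$. On $I_j$ the process $\int_{j\tau}^t|h|^2+(\bar t-t)|h(t)|^2$ is continuous and nonnegative, and its drift is $(\bar t-t)|H(t)|^2$. Lemma \ref{mart}(i) yields
\[
\E\Big(\int_{I_j}|h|^2\dd t\Big)^s\le L\D^s\,\E\Big(\int_{I_j}|H|^2\dd t\Big)^s\le L\D^s .
\]
For $t\in I_j$ with $t<\sigma$, the drift contributes at most $L\D r_j^2$ to $|X(t)-X(\ut)|^2$. Hence the integral of $\rho(t)/\Phi(r(t))$ over $I_j\cap[0,\sigma)$ is $O(\D)$ in $L^s$. By H\"older's inequality, the integral of $\rho$ over the same set is $O(\D)$ in $L^{\theta/2}$.

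The function $y\mapsto y^{\theta/2}$ is subadditive, so summing a geometric series over $j$ gives $\E\cA^{\theta/2}\le L\D^{\theta/2}$. Both estimates now follow from Lemmas \ref{error} and \ref{osc} and \eqref{seg}.
\end{proof}

The exact constant rests on two deterministic lemmas. In them $\|\cdot\|_2$ is the $L^2$ norm, $\ell$ is a positive integer, and the grid consists of the integers.

\begin{lemma}\label{curve}
Let $F:\RR\to\RR^m$ be a right-continuous step function with finitely many jumps that vanishes outside $[0,\ell)$. Let $\operatorname{Var}F$ be the sum of the norms of its jumps. Let $\bar F$ be equal on each $[i,i+1)$ to the mean $\bar F_i$ of $F$ there. Then
\[
\|F\|_2\le\|\bar F\|_2+\tfrac14\operatorname{Var}F .
\]
\end{lemma}

\begin{proof}
Normalize $\operatorname{Var}F=2$. Joining the successive values of $F$ by segments gives a curve of length $2$ from $0$ to $0$. Cut it at the points corresponding to $F(1),\dots,F(\ell-1)$. This gives arcs $\gamma_0,\dots,\gamma_{\ell-1}$, and $\gamma_i$ contains $F([i,i+1))$. Let $l_i$ be the length of $\gamma_i$, let $p_i,p_{i+1}$ be the norms of its endpoints, and let $H_i$ be the largest norm on it. Let the smallest ball containing $\gamma_i$ have centre $o_i$ and radius $\rho_i$. Then
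\[
\rho_i\le H_i,\qquad2\rho_i\le l_i,\qquad4\rho_i\le l_i+p_i+p_{i+1}.
\]
For the last bound, close $\gamma_i$ through the origin. A closed curve of length $l$ lies within distance $l/4$ of the midpoint of any two points that bisect it.

Put $k_i=(2\rho_i-H_i)_+\in[0,\rho_i]$, $w_i=\rho_i-k_i$ and $s=1-\sum k_i$. Then $\sum w_i\le s$. Since $l_i\ge2H_i-p_i-p_{i+1}$, we have $2k_i\le l_i-(2H_i-p_i-p_{i+1})$. The sum $\sum(2H_i-p_i-p_{i+1})$ is the variation of the sequence $p_0,H_0,p_1,\dots,p_\ell$, which begins and ends at $0$. It is therefore at least $2\max H_i$. Hence
\[
2\rho_i-k_i\le H_i\le s\qquad\text{for every }i .
\]
It follows that $|o_i|\ge H_i-\rho_i\ge w_i$. With $v_i=w_i\wedge|\bar F_i|$ we get $|o_i-\bar F_i|\ge w_i-v_i$, and so
\[
\int_i^{i+1}|F-\bar F_i|^2=\int_i^{i+1}|F-o_i|^2-|o_i-\bar F_i|^2\le\rho_i^2-(w_i-v_i)^2\le sk_i+2w_iv_i-v_i^2 .
\]
Let $v=(\sum v_i^2)^{1/2}\le\|\bar F\|_2$. Summing over $i$,
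\[
\|F-\bar F\|_2^2\le s(1-s)+2sv-v^2=\tfrac14+v-\big(s-v-\tfrac12\big)^2\le\tfrac14+\|\bar F\|_2 .
\]
Adding $\|\bar F\|_2^2$ gives $\|F\|_2^2\le(\frac12+\|\bar F\|_2)^2$.
\end{proof}

\begin{lemma}\label{poly}
Let $B:[0,\ell]\to\RR^m$ be continuous, affine between consecutive multiples of $1/n$, and zero at the integers. Suppose that $b=\|B'\|_2\le a$. Then there is a polygon $c$ with integer nodes such that
\[
\|B-c\|_\infty\le a/4,\qquad\|c'\|_2\le a-\sqrt{a^2-b^2}.
\]
It satisfies $\|c\|_\infty\le a/4$ and can be chosen as a Borel function of $B$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the closed convex set of polygons satisfying the second inequality. Suppose that none of them satisfies the first. By separation there are $m_0,\dots,m_{n\ell}\in\RR^m$ with $\sum|m_j|=1$ and
\[
\sum_j\langle m_j,B(j/n)\rangle>\frac a4+\sup_{c\in\mathcal K}\sum_j\langle m_j,c(j/n)\rangle .
\]
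Since $\mathcal K$ contains the constants, $\sum m_j=0$. Thus $F(t)=-\sum_{j/n\le t}m_j$ vanishes outside $[0,\ell)$, and $\operatorname{Var}F=1$.

Sum by parts. The left side is $\int\langle F-\bar F,B'\rangle\le b\|F-\bar F\|_2$, and the supremum equals $(a-\sqrt{a^2-b^2})\|\bar F\|_2$. By the Cauchy--Schwarz inequality,
\[
\frac a4+a\|\bar F\|_2<b\|F-\bar F\|_2+\sqrt{a^2-b^2}\,\|\bar F\|_2\le a\|F\|_2 ,
\]
which contradicts Lemma \ref{curve}.

The bound on $\|c\|_\infty$ holds because $B$ vanishes at the nodes. The set of admissible pairs $(B,c)$ is compact, so a Borel selection exists.
\end{proof}

We now construct the shift of the nodes. On $[0,\tau]$ split $W$ into its increments and its bridges:
\[
\eta_k=\frac{W(t_{k+1})-W(t_k)}{\sqrt\D},\qquad B(y)=\frac{(W-\Pi W)(y\D)}{\sqrt\D},\quad0\le y\le N .
\]
The vector $\eta$, the process $B$ and $\mathcal F_0$ are independent.

Let $\hat f,\hat g$ be bounded and Lipschitz. Let $\hat u_{-N},\dots,\hat u_0$ be $\mathcal F_0$-measurable, and assume that
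\begin{equation}\label{hist}
\max_{-N\le k<0}|\hat u_{k+1}-\hat u_k|\le\D^{2/5}
\end{equation}
with probability tending to one. For $k\ge0$ set
\[
\hat G_k=\hat g(\hat u_k,\hat u_{k-N}),\qquad\hat u_{k+1}=\hat u_k+\hat f(\hat u_k,\hat u_{k-N})\D+\sqrt\D\,\hat G_k\eta_k .
\]
We identify a polygon on $[0,\tau]$ with the vector of its $N+1$ nodes, and with an element of $C$.

\begin{proposition}\label{shift}
Let $0<\delta<1/2$ and $a=\sqrt{2(1+\delta)\log N}$. There is a random polygon $c:[0,N]\to\RR^m$ with integer nodes such that
\begin{equation}\label{close}
\|c\|_\infty\le a/4,\qquad\PP\big(\|B-c\|_\infty>(\tfrac14+2\delta)a\big)\to0,
\end{equation}
and such that the polygon $\Sigma=(\sqrt\D\,\hat G_kc(k))_{0\le k\le N}$ satisfies
\begin{equation}\label{hidden}
\sup_{\Psi\in\Xi}|\E\Psi(\hat u+\Sigma)-\E\Psi(\hat u)|=o(\ep).
\end{equation}
\end{proposition}

\begin{proof}
Constants may depend on $\delta,\hat f,\hat g$, and $N$ is large. Our $c$ will be a function of $B$, and $\|\Sigma\|\le L\ep$. The event where \eqref{hist} fails therefore contributes $o(\ep)$ to \eqref{hidden}. So we fix a deterministic history satisfying \eqref{hist}. All estimates are uniform over such histories.

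\emph{Step 1: construction.} Put $n=\lceil\delta^{-2}\rceil$, $n_0=2n$ and $J=32n$. Let $B^n$ interpolate $B$ at the multiples of $1/n$. Let $\beta_i$ be the derivative of $B^n$ on the cell $[i,i+1]$, and let $|\beta_i|$ be its $L^2$ norm. The $\beta_i$ are independent standard Gaussian vectors of dimension $m(n-1)$. On cell $i$ we have $|B^n|\le|\beta_i|/2$.

Call cell $i$ \emph{active} if $|\beta_i|>\delta a$. Link two active cells if their indices differ by at most $2J$, and call the connected components \emph{clusters}. The \emph{window} of a cluster $S$ is $[\min S-J,\max S+1+J]$. Different windows have disjoint interiors. Let $\cG_0$ be the event that:
\begin{enumerate}
\item[(a)] the first $J$ and the last $J$ cells are inactive;
\item[(b)] every cluster has at most $n_0$ cells;
\item[(c)] $\sum(|\eta_i|^2+|\beta_i|^2)\le a^2$ over every run of $2Jn_0+1$ consecutive cells;
\item[(d)] $\|B-B^n\|_\infty\le\delta a$.
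\end{enumerate}
A cell is active with probability at most $N^{-\delta^2}$. The four conditions therefore fail with probabilities at most $2JN^{-\delta^2}$, $LN^{1-\delta^2n_0}$, $N^{-\delta+o(1)}$ and $LNe^{-a^2}$. Thus $\PP(\cG_0)\to1$.

For a cluster $S$, let $B^S$ equal $B^n$ on the cells of $S$ and zero elsewhere. Put $b=\|(B^S)'\|_2=|\beta_S|$, where $\beta_S=(\beta_i)_{i\in S}$. Set $c^S=0$ unless $S$ has at most $n_0$ cells and $a/2<b\le a$. In that case take the polygon given by Lemma \ref{poly} for $B^S$ on $[\min S,\max S+1]$. Let it decrease linearly to zero over $J$ cells on each side, and multiply it by $1-\delta$. This defines $c^S$.

Since $a-\sqrt{a^2-b^2}\ge a/8$, and the two ramps add at most $a/\sqrt{8J}\le\delta a/16$ to the norm of the derivative,
\begin{equation}\label{gap}
\|(c^S)'\|_2+\sqrt{a^2-b^2}\le(1-\delta/16)\,a\qquad\text{whenever }c^S\ne0 .
\end{equation}
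Put $c=\sum_Sc^S$. Then $\|c\|_\infty\le a/4$. On $\cG_0$ every cluster satisfies $\|B^S-c^S\|_\infty\le(1+\delta)a/4$, including those with $b\le a/2$. On inactive cells $|B^n|\le\delta a/2$. Together with (d), this proves \eqref{close}.

\emph{Step 2: absorbing one shift into the noise.} Divide the nodes $0,\dots,N$ into consecutive blocks of length $\lceil\sqrt N\rceil$, the last possibly shorter. Attach an independent standard Gaussian vector in $\RR^d$ to each node and to each block, and let $Z$ be their collection, independent of everything else. Let $(\mathsf TZ)_k$ be $\sqrt\D/\log N$ times the sum of the vectors attached to $k$ and to its block. Then $\E\|\mathsf TZ\|=o(\ep)$. For $s\in[0,1]$ define
\[
O_s=\hat u+s\Sigma+\mathsf TZ .
\]
The estimates below are uniform in $s$.

Condition on $\beta=(\beta_i)$. Let $S$ be a cluster with $c^S\ne0$ whose window $[k_0,k_1]$ lies in $[0,N]$. Put $c^\circ=c-c^S$, and let $O^\circ(\eta,Z)$ be defined like $O_s$, with $c^\circ$ in place of $c$. Define
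\[
\eta'_k=\eta_k+s\big(c^S(k+1)-c^S(k)\big).
\]
Let $\hat u',\hat G'$ be computed from $\eta'$, and put $D_k=\hat u'_k-\hat u_k$. The defect $\mathfrak d=O_s-O^\circ(\eta',Z)$ does not depend on $Z$, and
\[
\mathfrak d_k=s\sqrt\D\,\hat G_kc^S(k)-D_k+s\sqrt\D\,(\hat G_k-\hat G'_k)c^\circ(k).
\]

In the rest of this step, $O(\cdot)$ refers to every $L^p$ norm in $\eta$, uniformly in $\beta$, $S$ and $k$. For $k\le k_0$ we have $\mathfrak d_k=D_k=0$. All increments of $\hat u$ and $\hat u'$, including those of the history, are $O(\D^{2/5})$. The window has bounded length, so within it $\hat G_k$ and $\hat G'_k$ both equal $\hat G_{k_0}+O(\D^{2/5})$. Summing the recursion over the window gives
\[
D_k=s\sqrt\D\,\hat G_kc^S(k)+O(a\D^{9/10}),\qquad k_0\le k\le k_1 .
\]
In particular $D_{k_1}=O(\D^{4/5})$. From $k_1$ on, the two recursions have the same noise, and their delayed arguments lie in the common history. The discrete Burkholder--Davis--Gundy and Gronwall inequalities give
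\[
D_k=O(\D^{4/5}),\qquad D_k-D_{k'}=O\big(\D^{4/5}|t_k-t_{k'}|^{1/2}\big),\qquad k,k'\ge k_1 .
\]
The last term of $\mathfrak d_k$ vanishes for $k\le k_1$ and is $O(a\D^{13/10})$ afterwards. Hence $\mathfrak d_k=O(\D^{4/5})$ for all $k$. Moreover $\mathfrak d_k-\mathfrak d_{k'}=O(\D^{21/20})$ if $k$ and $k'$ lie in one block that does not meet the window. At most two blocks meet it.

Write $\mathfrak d=\mathsf Ty$ as follows. The block coordinates of $y$ account for the value of $\mathfrak d$ at the first node of each block, and the node coordinates account for the remainder. Then
\[
|y|^2=O\Big(\frac{\log^2N}{\D}\big(\sqrt N\,\D^{8/5}+N\D^{21/10}\big)\Big)=O(\D^{1/10}\log^2N).
\]
So $\PP(|y|>1\mid\beta)\le LN^{-2}$. Since $Z$ is independent of $y$, also $\PP(|y|\le1,\ \langle y,Z\rangle>2a\mid\beta)\le N^{-2}$. Let $\cG$ be the part of $\cG_0$ on which
\begin{equation}\label{Zcost}
|Z+y|^2-|Z|^2\le4a+1
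\end{equation}
for every cluster with $c^S\ne0$. There are at most $N$ clusters, so $\PP(\cG)\to1$. By construction,
\begin{equation}\label{same}
O_s=O^\circ(\eta',Z+y).
\end{equation}

\emph{Step 3: the shifts cannot be located.} Fix a set $S$ of at most $n_0$ cells, with gaps at most $2J$ and window in $[0,N]$. Let $\mathcal H_S$ be the event that $\cG$ holds, $S$ is a cluster, and $c^S\ne0$. Let $\mathcal I_S\supset\mathcal H_S$ be the event that no cell outside $S$ within distance $2J$ of $S$ is active. This event depends only on $\beta_{S^c}$. On it, the sum $c^\circ$ of the shifts of the clusters disjoint from $S$ also depends only on $\beta_{S^c}$, and hence so does the map $O^\circ$.

On $\mathcal H_S$, condition (c) shows that the restriction of $\eta$ to the window has norm at most $\sqrt{a^2-b^2}$. By \eqref{gap},
\[
|\eta'|^2-|\eta|^2\le\big(\sqrt{a^2-b^2}+\|(c^S)'\|_2\big)^2-(a^2-b^2)\le b^2-\delta a^2/16 .
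\]
For fixed $\beta$, the map $(\eta,Z)\mapsto(\eta',Z+y(\eta))$ is a bijection that preserves Lebesgue measure. Compare the Gaussian densities at a point and at its image, using \eqref{Zcost} and \eqref{same}. For every Borel set $A$,
\[
\PP(O_s\in A,\ \mathcal H_S\mid\beta)\le\one_{\{b\le a\}}\one_{\mathcal I_S}\,e^{b^2/2-\delta a^2/32+2a+1}\,\PP(O^\circ(\eta,Z)\in A\mid\beta_{S^c}).
\]
Now integrate over $\beta$. The factor $e^{b^2/2}$ cancels the Gaussian density of $\beta_S$. What remains is the volume of a ball of radius $a$ in bounded dimension, which is $N^{o(1)}$. Thus
\[
\PP(O_s\in A,\ \mathcal H_S)\le N^{-\delta/16+o(1)}\,\PP(O^\circ(\eta,Z)\in A,\ \mathcal I_S).
\]
The event that all cells of $S$ are inactive is independent of $(\eta,Z,\beta_{S^c})$ and has probability at least $1/2$. On its intersection with $\mathcal I_S$ we have $O_s=O^\circ(\eta,Z)$. So the last probability is at most $2\PP(O_s\in A)$.

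Each node lies in the window of a bounded number of sets $S$. Therefore, almost surely,
\begin{equation}\label{post}
\max_k\PP(c(k)\ne0\mid O_s)\le N^{-\delta/20}+\PP(\cG^c\mid O_s).
\end{equation}

\emph{Step 4: conclusion.} On polygons, a function $\Psi\in\Xi$ is $1$-Lipschitz for the maximum of the norms of the nodes. By mollification we may assume that it is smooth, with $\sum_k|\partial_k\Psi|\le1$. Since $|\Sigma_k|\le L\ep\one_{\{c(k)\ne0\}}$, \eqref{post} gives
\[
\Big|\frac{\dd}{\dd s}\E\Psi(O_s)\Big|=\Big|\E\sum_k\big\langle\partial_k\Psi(O_s),\E(\Sigma_k\mid O_s)\big\rangle\Big|\le L\ep\big(N^{-\delta/20}+\PP(\cG^c)\big)=o(\ep).
\]
Integrating over $s\in[0,1]$ and removing $\mathsf TZ$ at both ends proves \eqref{hidden}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $x=x^\pi$ and $G^*=\max_{[0,\tau]}|G|_\op$. The paths of $G$ and $f(X)$ are continuous. Lemma \ref{osc}, applied to $G(t)-G(\ut)$, shows that
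\begin{equation}\label{expand}
\sup_{0\le t\le\tau}\big|x(t)-\Pi x(t)-\sqrt\D\,G(\ut)B(t/\D)\big|=o_\PP(\ep).
\end{equation}

(i) Choose an $\mathcal F_{t_k}$-measurable unit vector $v_k$ with $|G(t_k)v_k|=|G(t_k)|_\op$. It is a top right singular vector, so $|G(t_k)z|\ge|G(t_k)|_\op|\langle v_k,z\rangle|$ for all $z$. The variables $2\langle v_k,B(k+\frac12)\rangle$ are independent and standard normal. Over the steps in any fixed subinterval of $[0,\tau]$, their largest modulus is $(1+o_\PP(1))\sqrt{2\log N}$. By \eqref{expand} and the continuity of $G$,
\begin{equation}\label{mid}
\max_{[0,\tau]}|x-\Pi x|\ge\big(G^*/\sqrt2-o_\PP(1)\big)\ep .
\end{equation}
The function $\Psi(\xi)=1\wedge\frac12\|\xi-\Pi\xi\|$ belongs to $\Xi$ and vanishes on polygons. Hence $d_\Xi(\pi,\mu^\D)\ge\E\Psi(x_\tau)$. Now \eqref{mid} and Fatou's lemma prove (i).

(ii) By (i), only the upper bound remains. Take $\theta>1$ from Proposition \ref{rate}. By \eqref{growth}, $\cc<\infty$. Move the time origin to $T-\tau$. This does not change the joint law of $x$ and the increments of $W$. Write $Y$ for the polygon $(u_0,\dots,u_N)$, and $x$ for the path on $[0,\tau]$. Then $x$ has law $\pi$, and by \eqref{burn} the law of $Y$ is within $L\sqrt\D$ of $\pi^\D$. By Proposition \ref{rate},
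\begin{equation}\label{ui}
\max_{|k|\le N}|x(t_k)-u_k|=O_\PP(\sqrt\D),\qquad\big\|2\wedge\|x-Y\|\big\|_{L^\theta}\le L\ep .
\end{equation}

Fix $M>1$ and $\delta\in(0,1/2)$. Below, $L$ does not depend on $M$ or $\delta$. Let $\hat f,\hat g$ be $f,g$ with $\Gamma_M$ applied to both arguments, and put $\hat u_k=u_k$ for $-N\le k\le0$. Condition \eqref{hist} holds with probability tending to one, by \eqref{ui} and because $x$ is H\"older continuous of every order below $1/2$. Let $c$ and $\Sigma$ be given by Proposition \ref{shift}. Then $\|\Sigma\|\le L\Theta(M)\ep$.

Let $\Omega_M=\{\max_{|k|\le N}|u_k|<M\}$. Once $R\ge M$, we have $\hat u=Y$ on $\Omega_M$. By \eqref{ui},
\[
\limsup_{\D\to0}\PP(\Omega_M^c)\le p_M:=\PP(r(0)\ge M).
\]
On $\Omega_M^c$, adding $\Sigma$ changes each of $\Psi(Y)$ and $\Psi(\hat u)$ by at most $\|\Sigma\|$. So \eqref{hidden} gives
\begin{equation}\label{A}
\limsup_{\D\to0}\ep^{-1}\sup_{\Psi\in\Xi}|\E\Psi(Y+\Sigma)-\E\Psi(Y)|\le L\Theta(M)p_M .
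\end{equation}

On $\Omega_M$ we have $\hat G_k=G(t_k)+o_\PP(1)$, uniformly in $k$. By \eqref{expand} and \eqref{ui}, on that event
\[
x(t)-Y(t)-\Sigma(t)=\sqrt\D\,G(\ut)\,(B-c)(t/\D)+o_\PP(\ep),
\]
uniformly in $t$. By \eqref{close}, the norm of this path is at most $(\kappa_\delta G^*+o_\PP(1))\ep$, where $\kappa_\delta=\sqrt{2(1+\delta)}\,(\frac14+2\delta)$. The variables $\ep^{-1}(2\wedge\|x-Y-\Sigma\|)$ are uniformly integrable by \eqref{ui}. Using H\"older's inequality on $\Omega_M^c$, we obtain
\begin{equation}\label{B}
\limsup_{\D\to0}\ep^{-1}\E\big(2\wedge\|x-Y-\Sigma\|\big)\le\kappa_\delta\,\E G^*+Lp_M^{1-1/\theta}+L\Theta(M)p_M .
\end{equation}
The sum of the right sides of \eqref{A} and \eqref{B} bounds $\limsup d_\Xi(\pi,\pi^\D)/\ep$. Since $\E\,\Theta(r(0))<\infty$, we have $\Theta(M)p_M\to0$ as $M\to\infty$. Finally, $\kappa_\delta\to1/(2\sqrt2)$ as $\delta\to0$.
\end{proof}

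By \eqref{mid} and \eqref{ui}, the coupling $(x,Y)$ without the shift cannot give a constant smaller than $2\cc$.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $0<\theta\le1$ with $\theta<2\bar\nu q_*$. Proposition \ref{rate} and \eqref{burn} give
\[
d_\Xi(\pi,\pi^\D)\le2\,\E\big(1\wedge\|x_T-Y_T^{0,\D}\|\big)^\theta+L\sqrt\D\le L\ep^\theta .
\]
This proves the lower bound on $\kappa_*$. If $\cc>0$, Theorem \ref{T2}(i) gives $\kappa_*\le1/2$.

Suppose now that $d_\Xi(\pi,\pi^\D)=O(\D^\kappa)$ with $\kappa>0$. For large $r$, let $N$ be the largest integer with $R_{\tau/N}\le r-1$. Then $\Phi(r-1)<K((N+1)/\tau)^\nu$. By \eqref{univ} and the regularity of $\Phi$,
\[
\pi(\|\xi\|\ge r)\le LN^{-\kappa}\le L\Phi(r-1)^{-\kappa/\nu}=\Phi(r)^{-\kappa/\nu+o(1)}.
\]
Hence $q_*\ge\kappa/\nu$, which proves $\kappa_*\le\nu q_*$.
\end{proof}

\section{Examples}

We illustrate the theorems on three equations with $\tau=1$.

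\begin{example}
The test equation of \cite{LMS} is
\begin{align*}
\dd x_1(t)&=(1-x_1(t)-3x_1(t)^3)\,\dd t+x_2(t-1)^2\,\dd W_1(t),\\
\dd x_2(t)&=-(x_2(t)+3x_2(t)^3)\,\dd t+x_1(t-1)^2\,\dd W_2(t).
\end{align*}
It satisfies (H3) even with the factor $2$ in front of the diffusion term. One takes $V(x,\bar x)=\sum_i(x_i^2-\bar x_i^2)^2$ and $(b_1,b_2,b_3,b_4)=(2,0,3,2)$. So $g\in L^2(\pi)$.

Let $2<p<7$, so that $(p-1)/2<3$, and put $H(x)=\sum_i|x_i|^{p+2}$. By Young's inequality, the drift of $\sum_i|x_i(t)|^p$ is at most $L-k_1H(x(t))+k_2H(x(t-1))$ with $k_1>k_2$. For small $\lambda'>0$ the process
\[
\mathcal S(t)=\sum_i|x_i(t)|^p+k_2\int_{t-1}^te^{\lambda'(s-t+1)}H(x(s))\,\dd s
\]
therefore has drift at most $L-\lambda'\mathcal S$. As in Lemma \ref{exact}, this gives $\pi(\|\xi\|>r)\le Lr^{-p}$.

With the function $\Phi(r)=16r^4$ of \cite{LMS} we get $q_*\ge7/4$. Hence, for $2/7<\nu\le1/3$,
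\[
d_\Xi(\pi,\pi^\D)\sim\frac{\sqrt{\D\log(1/\D)}}{2\sqrt2}\int\max\{\|\xi_1\|^2,\|\xi_2\|^2\}\,\pi(\dd\xi).
\]
Condition \eqref{Phi} also allows $\Phi(r)=10r^2$. With that choice the same formula holds for $1/7<\nu\le1/3$.
\end{example}

\begin{example}\label{ex2}
Let $0<\varsigma^2<2$, and consider
\[
\dd x_1=(1-x_1)\,\dd t+\varsigma x_1\,\dd W_1,\qquad\dd x_2=-(x_2+x_2^3)\,\dd t .
\]
Hypotheses (H1)--(H3) hold, and we may take $\Phi(r)=4r^2$. In equilibrium $x_2=0$, and $x_1$ has a density proportional to $z^{-1-\gamma}e^{-2/(\varsigma^2z)}$ on $(0,\infty)$, where $\gamma=1+2/\varsigma^2>2$. The first equation is linear, so $\|\xi\|$ has a finite $p$th moment under $\pi$ exactly when $p<\gamma$. Thus $g\in L^2(\pi)$ and $q_*=\gamma/2$. The order of convergence is exactly $\frac12\min\{1,\nu\gamma\}$, so both regimes of Theorem \ref{T3} occur.
\end{example}

\begin{example}
Replace the second equation of Example \ref{ex2} by
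\[
\dd x_2(t)=-\big(x_2(t)+\sinh2x_2(t)\big)\dd t+\sinh x_2(t-1)\,\dd W_2(t).
\]
Then (H3) holds with $V(x,\bar x)=(x_2-\bar x_2)(\sinh2x_2-\sinh2\bar x_2)$ and $(b_1,b_2,b_3,b_4)=(2-\varsigma^2,0,2,\frac12)$. Hypothesis (H2) fails, because $g(0,y)$ grows exponentially. Theorem \ref{T1} still applies.

Every admissible $\Phi$ satisfies $\Phi(r)\ge e^{2r}$, so $R_\D\le L\log(1/\D)$. Taking $\varrho=R_\D$ in \eqref{univ} gives
\[
L^{-1}R_\D^{-\gamma}\le d_\Xi(\pi,\pi^\D)\le LR_\D^{-2}\log R_\D .
\]
Since $\gamma$ can be arbitrarily close to $2$, the exponent $2$ in \eqref{univ} cannot be increased. If the noise in the second equation is deleted, the same bounds hold and (H2) is satisfied. So (H1)--(H3) alone imply no algebraic rate, whatever the choice of $\Phi$ and $\nu$.
\end{example}

\section{Summary}

The local Lipschitz and monotonicity conditions are enough for the TEMSP to be exponentially ergodic, uniformly in the step size, and for its invariant measure to converge to that of the equation. The error has two sources. Interpolation contributes $\cc\sqrt{\D\log(1/\D)}$, which no law on polygons can avoid. Truncation contributes a term governed by the tail of $\pi$. When $\bar\nu q_*>1/2$ the first term is the whole leading error, so the scheme is asymptotically optimal, constant included.

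Two cases are not fully settled. At the borderline $\bar\nu q_*=1/2$ we obtain the order but not the leading term. If $1/4<\nu\le1/3$ and $g\notin L^2(\pi)$, the two bounds of Theorem \ref{T3} differ when $0<q_*<2$.

\end{document}
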